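\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{statement}{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathbb T}

\title{Disjointness of area-preserving flows on surfaces from infinitely
divisible flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{section}{-1}
\maketitle

\begin{abstract}
We study joinings of smooth area-preserving flows on closed surfaces, with no
arithmetic assumption on the return map. We show that nondegenerate saddles
shear nearby orbits at almost all scales. As a consequence, an ergodic joining
with a weakly mixing flow is either the product or has conditional measures of
transversal entropy dimension zero. The main result is that every
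area-preserving flow whose fixed points are nondegenerate, and which has at
least one fixed point, is disjoint from every ergodic infinitely divisible
flow, in particular from all ergodic Gaussian flows and Poisson suspensions.
The same holds when the saddles are degenerate and have a common multiplicity.
\end{abstract}

\tableofcontents

\section{Introduction}

Smooth flows on surfaces are a basic source of examples in ergodic theory. So
are flows of probabilistic origin: Gaussian flows, Poisson suspensions and, more
generally, shifts of stationary infinitely divisible processes. Neither entropy
nor mixing separates these two families. The question whether they are
\emph{disjoint} in the sense of Furstenberg, that is, whether the product
measure is the only joining of a flow from the first family with an ergodic
flow from the second, goes back to the work of Fr\k{a}czek and Lema\'nczyk
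\cite{FL1,FL2}. We answer it for all area-preserving flows with nondegenerate
fixed points, apart from flows on the torus with no fixed points at all.

Two methods have been available. The first one \cite{FL1,FL2} (see also
\cite{DFLP}) compares the weak limits of the two flows. It gives disjointness
from Gaussian flows for certain nonmixing surface flows, including flows with
nondegenerate saddles that have a suitable transversal. It says nothing about
mixing flows, which occur for degenerate saddles \cite{Ko}, in the presence of
saddle loops \cite{SK}, and sometimes even with nondegenerate saddles and no
loops \cite{CW}.

The second method uses Ratner's property of slow divergence of orbits
\cite{Ra}. This property forces every nonproduct ergodic joining to have finite
fibers, and restrictions of that kind imply disjointness from divisible systems
\cite{RT,LPR}. A version of it was proved by Fayad and Kanigowski \cite{FK} for
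some flows over Diophantine rotations, by Kanigowski and Ku{\l}aga-Przymus
\cite{KK} for symmetric logarithmic singularities over interval exchanges of
bounded type, and by these two authors with Ulcigrai \cite{KKU} for asymmetric
logarithmic singularities over almost every interval exchange. All these
results require arithmetic conditions, because one has to control every pair of
close points in a large set, at every scale.

Our approach is to control only \emph{most} scales, and to replace finiteness
of fibers by an estimate of their entropy. Let $x$ be the coordinate transversal
to the flow. Suppose that the orbits starting at distance about $2^{-u}$ from a
given one follow it, for a long time, with a delay that is bounded and bounded
away from zero. Ratner's argument then shows that a fiber of a nonproduct joining
does not branch at the scale $2^{-u}$. If this happens for most $u$, then the
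second flow in the joining carries most of the information contained in the first
$U$ binary digits of $x$. Two independent flows cannot both do so. On the other
hand, an infinitely divisible flow is built from arbitrarily many independent
flows, each having little influence. This last way of exploiting divisibility
comes from \cite{RT,LPR}; counting entropy scale by scale is a standard tool of
dimension theory, see \cite{HS}.

The first chapter contains the geometric part. We show there that, over an
arbitrary minimal interval exchange, shearing takes place at almost all scales
if the saddles are nondegenerate, and at more than half of the scales if they
are degenerate. The lower bound on the shear comes from the convexity of the
return time, as in Kochergin's work. For nondegenerate saddles the Birkhoff sums
that measure the shear have delicate cancellations. Instead of estimating these
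sums, we use Bishop's upcrossing inequality to show that their growth rate
seldom jumps.

The second chapter contains the main result: {\it an area-preserving flow on a
closed surface which has a fixed point, and all of whose fixed points are
centers or saddles of one and the same multiplicity, is disjoint from every
ergodic infinitely divisible flow}. We end by comparing our entropy estimate
with Ratner's property and by listing the cases that we do not cover.

\section{The geometry of shearing}

\subsection{Flows on surfaces and their special representations}

Throughout, $\log$ is the binary logarithm, and $m$ is the Lebesgue measure on
$\T=\mathbb R/\mathbb Z$. Let $\Sigma\subset\T$ be a finite set of cardinality
$\sigma\ge1$, and put $d(x)=\operatorname{dist}(x,\Sigma)$. Let $T$ be a
bijection of $\T$ which is a rotation on each component of
$\T\setminus\Sigma$. We assume that almost every forward orbit of $T$ is dense,
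and write $S_kg=\sum_{j=0}^{k-1}g\circ T^j$.

\begin{definition}\label{def:flow}
Let $0\le\gamma<1$. Let $f\in C^2(\T\setminus\Sigma)$ satisfy $\inf f>0$ and,
for some $A\ge1$,
\begin{equation}\label{roof}
|f'|\le A\,d^{-1-\gamma},\qquad
A^{-1}d^{-2-\gamma}-A\le f''\le A\,d^{-2-\gamma}.
\end{equation}
Let $\varphi$ be the special flow over $T$ on $X=\{(x,s)\colon 0\le s<f(x)\}$,
and let $\mu$ be an ergodic invariant probability measure with bounded density
with respect to $dx\,ds$. We call $(X,\mu,\varphi)$ a \emph{saddle flow of
exponent $\gamma$}.
\end{definition}

Note that $f\in L^r(m)$ for some $r>1$, and that $|f''|\le Ad^{-2-\gamma}$.

Now consider a smooth flow on a closed connected oriented surface that preserves
a smooth positive area form. Such a flow is locally Hamiltonian.

\begin{definition}
The flow is \emph{of type $p$}, where $p\ge2$ is an integer, if its set of fixed
points is finite and nonempty, and each fixed point is either a center or a
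saddle at which the local Hamiltonian equals $\operatorname{Im}z^p$ in a
suitable smooth chart.
\end{definition}

By the Morse lemma, a flow whose fixed points are nondegenerate is of type $2$
as soon as it has a fixed point. The latter is automatic unless the surface is
a torus. The following representation is classical; we include the computation
of the derivatives.

\begin{statement}\label{repr}
For a flow of type $p$, almost every ergodic component of the area is either
carried by a periodic orbit or isomorphic to a saddle flow of exponent
$\gamma=1-2/p$.
\end{statement}

\begin{proof}
Up to fixed points and saddle connections, the surface is a finite union of
regions filled with periodic orbits and of minimal regions, in which every
semiorbit not tending to a saddle is dense. Each minimal region contains a
closed transversal. For these facts see \cite[Chapter~14]{KH}. Parametrize the
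transversal by the normalized flux. The return map is then a rotation on each
component of the complement of the finite set $\Sigma$ of points that fall into
a saddle before returning. If $\Sigma$ were empty, the union of the orbits
meeting the transversal would be open and compact, and the flow would have no
fixed points. An interval exchange without periodic orbits has finitely many
ergodic invariant probability measures \cite[Chapter~14]{KH}. Hence the ergodic
components of the area in the region are its normalized restrictions to
invariant sets.

It remains to check \eqref{roof} on each side of each point of $\Sigma$. There
the return time is the sum of a function which is smooth up to the endpoint and
of the times of passage through finitely many, and at least one, hyperbolic
sectors. Let $\rho$ be the density of the area in the chart $z$. In a sector we
use the coordinate $w=z^p=t+ih$. We may assume that $h>0$; then $h$ is a constant
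multiple of $d(x)$, and the time of passage is
$$
\tau(h)=p^{-2}\int_{-r}^{r}\rho(w^{1/p})\,(t^2+h^2)^{1/p-1}\,dt .
$$
For $j=1,2$, the $j$th derivative in $h$ of
$(\rho(w^{1/p})-\rho(0))|w|^{2/p-2}$ is $O(|w|^{3/p-2-j})$, so its integral is
$O(h^{3/p-1-j})=o(h^{-j-\gamma})$. By homogeneity,
$$
\int_{\mathbb R}\partial_h^j(t^2+h^2)^{1/p-1}\,dt=c_jh^{-j-\gamma},
$$
where $c_1<0$ and $c_2=-(1+\gamma)c_1>0$. The range $|t|>r$ contributes $O(1)$.
Thus $\tau^{(j)}(h)\sim p^{-2}\rho(0)c_jh^{-j-\gamma}$ as $h\to0$, which gives
\eqref{roof}.
\end{proof}

For the rest of the chapter we fix $T$ and $f$ as in Definition~\ref{def:flow}.

\subsection{Arcs of continuity}

Let $\xi_n$ be the collection of the components of the complement of
$\Sigma_n=\bigcup_{0\le j<n}T^{-j}\Sigma$. It consists of at most $\sigma n$
open arcs, and $T^j$ is a rotation on each of them for $0\le j\le n$. Denote by
$\ell_n(x)$ the length of the arc that contains $x$. Since almost every orbit is
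dense, $\max_x\ell_n(x)\to0$. The first lemma is a form of an observation of
Boshernitzan \cite{Bo}.

\begin{lemma}\label{gaps}
The function $\ell_n$ takes at most $3\sigma$ values.
\end{lemma}

\begin{proof}
Call $J\in\xi_n$ exceptional if it has an endpoint in $\Sigma$ or if $TJ$ meets
$T^{-(n-1)}\Sigma$. There are at most $3\sigma$ exceptional arcs, and for every
other arc $TJ\in\xi_n$. The sequence $J,TJ,\dots$ must reach an exceptional arc,
since otherwise there would be an arc of periodic points.
\end{proof}

The next lemma takes the place of a Diophantine condition. It says that an
orbit which keeps unusually far from $\Sigma$ repeats its closest approach many
times.

\begin{lemma}\label{visits}
Let $J\in\xi_{2n}$ have length $\ell$, and suppose that the arc $J'\in\xi_n$
containing it has length at most $L\ell$. Then for every $x\in J$ there are at
least $n\ell/2$ indices $j\in[0,n)$ with $d(T^jx)\le2L\ell$.
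\end{lemma}

\begin{proof}
Let $j_0<n$ be the first time at which a chosen endpoint of $J'$ is mapped into
$\Sigma$. Then $d(T^{j_0}x)\le L\ell$. This suffices if $n\ell<1$, so assume
that $n\ell\ge1$.

The sets $T^jJ$, $0\le j\le1/\ell$, cannot be disjoint. Hence there are an
integer $q$ with $1\le q\le1/\ell\le n$ and a point $x_0\in J$ such that
$T^qx_0=x_0+\beta\in J$, where $|\beta|<\ell$. If $j+q\le2n$, then
$T^{j+q}x_0=T^jx_0+\beta$. Both $T^j$ and $T^{j+q}$ are rotations on $J$, so
\begin{equation}\label{drift}
T^{j+q}x=T^jx+\beta\qquad(x\in J,\quad 0\le j\le2n-q).
\end{equation}
The arcs $T^{aq}J=J+a\beta$, $0\le a\le n/q$, avoid $\Sigma_n$, and consecutive
ones overlap. Their union therefore lies in $J'$, whence
$\lfloor n/q\rfloor|\beta|\le L\ell$. By \eqref{drift}, we have
$d(T^jx)\le2L\ell$ for all $j\in[0,n)$ congruent to $j_0$ modulo $q$. There are
at least $\lfloor n/q\rfloor\ge n\ell/2$ such indices.
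\end{proof}

\subsection{Shearing scales}

\begin{definition}\label{def:rate}
Let $K\ge1$. A number $M\ge1$ is a \emph{$K$-rate} of a point $x$ at time $n$ if
\begin{itemize}
\item[\rm a)] $d(T^jx)\ge1/(KM)$ for $0\le j<2n$, and
$S_{2n}(d^{-2-\gamma})(x)\le KM^2$;
\item[\rm b)] $M/K\le|S_kf'(x)|\le KM$ for at least half of the integers
$k\in[n,2n)$.
\end{itemize}
The set $\Lambda_K(x)$ of \emph{shearing scales} of $x$ consists of the positive
integers $u$ such that $2^u$ is a $K$-rate of $x$ at some time.
\end{definition}

By b), for a fixed $x$ each time $n$ accounts for only finitely many shearing
scales. Put $\Delta_k(x,v)=S_kf(x+v)-S_kf(x)$. This is the delay between the
$k$th returns of two orbits to the base.

\begin{lemma}\label{taylor}
Let $M$ be a $K$-rate of $x$ at time $n$, and let $|v|M\le1/(8AK^2)$. Then
$T^k(x+v)=T^kx+v$ for $0\le k\le2n$, and
$$
\frac{|v|M}{2K}\le|\Delta_k(x,v)|\le1
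$$
for at least half of the integers $k\in[n,2n)$.
\end{lemma}

\begin{proof}
By a), we have $|v|\le d(T^jx)/2$ for $j<2n$. This gives the first claim, and
also the bound $|f''|\le8A\,d(T^jx)^{-2-\gamma}$ between $T^jx$ and $T^jx+v$. By
Taylor's formula,
$$
|\Delta_k(x,v)-vS_kf'(x)|\le4AKM^2v^2\le\frac{|v|M}{2K}.
$$
It remains to apply b).
\end{proof}

The goal of the chapter is the following theorem.

\begin{theorem}\label{scales}
For every $\eps>0$ there is $K$ such that, for all sufficiently large $U$,
$$
\#\big(\Lambda_K(x)\cap[1,U]\big)\ge\Big(\frac1{1+\gamma}-\eps\Big)U
$$
for all $x$ outside a set of Lebesgue measure less than $\eps$.
\end{theorem}

We begin with an estimate valid for all $\gamma$. For an integer $i\ge0$ put
$n=2^i$ and $M_i(x)=n\,\ell_{2n}(x)^{-\gamma}\ge n$. Call the index $i$
\emph{$K$-typical} for $x$ if
\begin{itemize}
\item[(i)] $\ell_{2n}(x)\ge1/(Kn)$, and condition a) holds with $M=M_i$;
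\item[(ii)] $|S_kf'(x)|\ge M_i/K$ for at least half of the integers
$k\in[n,2n)$;
\item[(iii)] in the case $\gamma>0$, also $|S_kf'(x)|\le KM_i$ for all
$k\le2n$.
\end{itemize}

\begin{lemma}\label{typical}
For every $\delta>0$ there is $K$ such that, for all large $I$, the number of
indices $i\in[0,I]$ that are not $K$-typical for $x$ has $m$-integral at most
$\delta I$.
\end{lemma}

\begin{proof}
Call $i$ regular for $x$ if $\ell_n(x)\le L\ell_{2n}(x)$. The nonnegative
quantities $\log(\ell_{2^i}/\ell_{2^{i+1}})$, $0\le i\le I$, have sum at most
$-\log\ell_{2^{I+1}}$. The integral of the latter function is the entropy of
$\xi_{2^{I+1}}$, which is at most $I+1+\log\sigma$. We can therefore fix $L$ so
that, for large $I$, the mean number of irregular indices is at most
$\delta I/3$. It now suffices to show that, for each large $i$, the set of $x$
for which $i$ is regular but not typical has measure at most $\delta/3$.

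Let $\theta>0$ be small, and write $\ell=\ell_{2n}(x)$. Outside a set of measure
$(2\sigma+2)\theta$, we have $\ell\ge\theta/n$, and $x$ is at distance at least
$\theta\ell$ from the ends of its arc in $\xi_{2n}$. For such $x$,
$$
d(T^jx)\ge\theta\ell\ge\theta^2/M_i\qquad(0\le j<2n).
$$
For $a>0$ we have $\int_{d\ge r}d^{-1-a}\,dm\le2\sigma r^{-a}/a$. Apply Markov's
inequality to the Birkhoff sums of these truncated functions, with
$r=\theta\ell$, for each of the at most $3\sigma$ values of $\ell$
(Lemma~\ref{gaps}). We find that, outside a further set of measure $\theta$,
$$
S_{2n}(d^{-2-\gamma})(x)\le Cn\ell^{-1-\gamma}\le CM_i^2/\theta,
$$
and, if $\gamma>0$, also $S_{2n}(d^{-1-\gamma})(x)\le CM_i$. Here $C$ depends
only on $\theta,\sigma,\gamma$. This gives (i) and (iii).

For (ii), let $J\in\xi_{2n}$ be an arc of length $\ell$ on which $i$ is regular.
By Lemma~\ref{visits} and \eqref{roof}, for $n\le k<2n$ we have on $J$
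$$
S_kf''\ge\frac{n\ell^{-1-\gamma}}{16AL^3}-2An\ge\frac{n\ell^{-1-\gamma}}{32AL^3}.
$$
The last inequality holds for large $i$, because then $\ell$ is small. Hence
the set of $x\in J$ with $|S_kf'(x)|<\theta M_i$ has measure at most
$64AL^3\theta\ell$. The set of $x\in J$ for which this happens for more than
half of the values of $k$ has measure at most $128AL^3\theta\ell$. Sum over $J$,
choose $\theta$ small, and then choose $K$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{scales} for $\gamma>0$]
Take $K$ from Lemma~\ref{typical}, and let
$I=\lfloor(U-\log K)/(1+\gamma)\rfloor$. If $i\in[1,I]$ is typical, then $M_i$
is a $K$-rate of $x$, and $2\le M_i\le K2^{(1+\gamma)i}\le2^U$. Thus
$\lfloor\log M_i\rfloor\in\Lambda_{4K}(x)\cap[1,U]$. These integers are
distinct, since $M_{i+1}\ge2M_i$. Outside a set of measure $\sqrt\delta$, at
most $\sqrt\delta\,I$ indices are not typical. It remains to take $\delta$
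small.
\end{proof}

\subsection{Logarithmic singularities. An upcrossing argument}

If $\gamma=0$, then $M_i=n$, and the upper bound (iii) may fail: the sums
$S_nf'$ can be of order $n\log n$. We will use the actual size of the sum as
the rate. To see that this size varies slowly, we need the following inequality
of Bishop \cite{Bi}.

\medskip
{\it Let $T$ preserve a probability measure $m$, let $F\in L^1(m)$ be real, and
let $a<a'$. Then the number of upcrossings of $[a,a']$ by the sequence
$S_kF(x)/k$, $k\ge1$, has integral at most $(a'-a)^{-1}\int(F-a)^+\,dm$.}

\begin{proof}[Proof of Theorem~\ref{scales} for $\gamma=0$]
Fix $\delta>0$ and take $K$ from Lemma~\ref{typical}. Put
$F=f'\cdot1_{\{d\ge4^{-U}\}}$, so that $\|F\|_1\le3A\sigma U$. Outside a set of
measure $O(2^{-U})$, which we ignore, $S_kF=S_kf'$ for all $k\le2^{U+1}$. For an
integer $b\ge3$ put
$$
\alpha_k(x)=\max\{2^b,\ |S_kF(x)|/k\}.
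$$

For an integer $l\ge b$, let $W_l$ be the number of passages of the sequence
$\alpha_k$ from a value $\le2^l$ to a value $\ge2^{l+1}$. Each such passage is
an upcrossing of $[\frac43 2^l,\frac53 2^l]$ by $S_kF/k$ or by $-S_kF/k$. Hence
$\int W_l\,dm\le3\cdot2^{-l}\|F\|_1$.

Let $Z_i$ be the number of integers $l\ge b$ such that, for
$2^i\le k\le2^{i+1}$, the sequence $\alpha_k$ takes both a value $\le2^l$ and a
value $\ge2^{l+1}$. Then
\begin{equation}\label{osc}
\alpha_k<2^{Z_i+2}\alpha_{k'}\qquad\text{for }k,k'\in[2^i,2^{i+1}].
\end{equation}
Upward and downward passages at a level $l$ alternate, and the first of them can
be downward only if $\alpha_1>2^l$. Therefore
$$
Z:=\sum_{i=0}^UZ_i\le2\sum_{l\ge b}W_l+\log\alpha_1 .
$$
The integral of $\log\alpha_1$ is bounded independently of $U$. So we can fix
$b$ such that $\int Z\,dm\le\delta U$ for all large $U$.

Put $R_i=2^i\alpha_{2^i}$. For an integer $u\in[1,U]$, let $i(u)\le U$ be the
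least $i\ge0$ with $R_i\ge2^u$. If $i=i(u)\ge1$, then by \eqref{osc}
\begin{equation}\label{first}
R_{i-1}<2^u\le R_i<2^{Z_{i-1}+3}R_{i-1}.
\end{equation}
Thus at most $Z_{i-1}+3$ values of $u$ give the same index $i\ge1$. Discard $u$
if $i(u)=0$, if $i(u)$ is not typical, or if $Z_{i(u)-1}+Z_{i(u)}>0$. Let $N$ be
the number of indices in $[0,U]$ that are not typical. The number of discarded
values is at most $\log\alpha_1+3N+7Z$. For large $U$ its integral is at most
$11\delta U$.

Let $u$ be one of the remaining values, and put $i=i(u)$, $n=2^i$, $M=2^u$. By
\eqref{first}, we have $n\le R_i/8<M\le R_i$. Condition a) holds for $M$,
because it holds for the smaller number $M_i=n$. By \eqref{osc},
$\alpha_n/4<\alpha_k<4\alpha_n$ for $k\in[n,2n)$, and so
$|S_kf'(x)|\le8R_i\le64M$.

For the lower bound there are two cases. If $\alpha_n\ge2^{b+2}$, then
$\alpha_k>2^b$ for all these $k$, and $|S_kf'(x)|=k\alpha_k\ge M/4$. Otherwise
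$M<2^{b+2}n$, and (ii) gives $|S_kf'(x)|\ge M/(2^{b+2}K)$ for at least half of
them. In both cases $u\in\Lambda_{K'}(x)$ with $K'=2^{b+3}K$. Taking $\delta$
small and applying Markov's inequality, we obtain the theorem.
\end{proof}

\section{Joinings and conditional entropy; disjointness from infinitely
divisible flows}

\subsection{Infinitely divisible flows and the statement of the main theorem}

All flows below are measurable and preserve a probability measure on a standard
space. A \emph{joining} of two flows is an invariant measure on the product
space with the given marginals. The flows are \emph{disjoint} if the product
measure is their only joining.

\begin{definition}
A flow $(Y,\nu,\psi)$ is \emph{infinitely divisible} if there are real
measurable functions $V_1,V_2,\dots$ such that the process
$(V_j\circ\psi_t)_{j\ge1,\,t\in\mathbb R}$ generates the $\sigma$-algebra and
all its finite-dimensional distributions are infinitely divisible.
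\end{definition}

This class contains the Gaussian flows and the shifts of stationary stable
processes. It also contains the Poisson suspensions: take as $V_j$ the numbers
of particles in suitable sets of finite measure.

\begin{theorem}\label{main}
Every ergodic infinitely divisible flow is disjoint from
\begin{itemize}
\item[\rm1)] every saddle flow, of any exponent $\gamma\in[0,1)$;
\item[\rm2)] every area-preserving surface flow of any type $p\ge2$, equipped
with the normalized area.
\end{itemize}
In particular, {\rm2)} applies to every smooth area-preserving flow with
nondegenerate fixed points on a closed connected oriented surface of genus at
least two.
\end{theorem}

The surface flow need not be minimal or ergodic, and it may have saddle
connections. The proof is given in the next two sections.

\subsection{The conditional entropy of a nonproduct joining}

Let $(X,\mu,\varphi)$ be a saddle flow of exponent $\gamma$. Denote by $D_U$ the
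partition of $X$ according to the dyadic arc of length $2^{-U}$ that contains
the coordinate $x$. The distribution of $x$ under $\mu$ has a density $g$ which
lies in $L^r(m)$ for some $r>1$. By Jensen's inequality,
\begin{equation}\label{full}
H_\mu(D_U)\ge U-\int g\log g\,dm=U-O(1).
\end{equation}

\begin{theorem}\label{dimension}
Let $\lambda\ne\mu\times\nu$ be an ergodic joining of $(X,\mu,\varphi)$ with a
weakly mixing flow $(Y,\nu,\psi)$. Then
$$
\limsup_{U\to\infty}\frac{H_\lambda(D_U\mid Y)}{U}\le\frac{\gamma}{1+\gamma}.
$$
\end{theorem}

We may assume that $\psi$ is a continuous flow on a compact metric space. The
map $((x,s),y)\mapsto((x,\psi_{-s}y),s)$ identifies $\varphi\times\psi$ with the
special flow under $f$ over the transformation
$$
\widehat T(x,z)=(Tx,\psi_{f(x)}z).
$$
It takes $\lambda$ to a multiple of $\lambda_0\times ds$, where $\lambda_0$ is
an ergodic $\widehat T$-invariant probability measure on $\T\times Y$. The next
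lemma is the part of Ratner's argument \cite{Ra} that we need.

\begin{lemma}\label{ratner}
For every $c>0$ there are $v_0>0$ and a compact set $\mathcal C\subset\T\times Y$
with $\lambda_0(\mathcal C)>0.9$ that contains no pair of points $(x,z)$,
$(x+v,\psi_rz)$ with $|v|<v_0$ and $c/2\le|r|\le2$.
\end{lemma}

\begin{proof}
Fix a countable family of bounded Borel functions $a$ on $X$ which is dense in
$L^1(\mu)$. Let $G$ be the set of points of $X\times Y$ along whose forward
orbits the averages of $a\otimes b$ converge to $\int a\otimes b\,d\lambda$, for
all $a$ in this family and all $b\in C(Y)$. This set is invariant and has full
measure.

Suppose that $(P,z)$ and $(P,\psi_rz)$ both lie in $G$, where $r\ne0$. Then
$\int a\otimes(b\circ\psi_r)\,d\lambda=\int a\otimes b\,d\lambda$ for all $a,b$,
so $E_\lambda(a\mid Y)$ is $\psi_r$-invariant. By weak mixing, $\psi_r$ is
ergodic. Hence these conditional expectations are constant, and
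$\lambda=\mu\times\nu$, contrary to the assumption.

Now take as $\mathcal C$ any compact subset of $\{(x,z)\colon((x,0),z)\in G\}$
with $\lambda_0(\mathcal C)>0.9$. If no $v_0$ were suitable, passing to a limit
would give points $(x,z),(x,\psi_rz)\in\mathcal C$ with $r\ne0$, which we have
just excluded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dimension}]
Fix a small $\eps>0$ and a positive integer $B$. By absolute continuity,
Theorem~\ref{scales} remains true when the exceptional set is measured by $\mu$.
Choose the corresponding $K$ and an integer $\kappa$ with $2^\kappa\ge8AK^2$.
Apply Lemma~\ref{ratner} with $c=2^{-\kappa-2B}/(2K)$.

Let $E$ be the set of points $((x,s),y)$ such that $s<s_0$ and, for every
$n\ge n_0$, we have $\widehat T^k(x,\psi_{-s}y)\in\mathcal C$ for more than
$0.8n$ integers $k\in[n,2n)$. By the ergodic theorem, $\lambda(E)>1-\eps$ if
$s_0$ and $n_0$ are large. Cut $E$ into finitely many pieces, on each of which
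$s$ varies by less than $c/2$. Together with the complement of $E$, they form a
finite partition $\eta$.

Let $((x,s),y)\in E$, and let $u\in\Lambda_K(x)$ be so large that $2^{-u}<v_0$
and that $2^u$ is a $K$-rate of $x$ at a time $n\ge n_0$. This excludes finitely
many $u$ for each $x$. We claim that the same element of $\eta$ contains no point
$((x+v,s'),y)$ with
\begin{equation}\label{annulus}
2^{-u-\kappa-2B}\le|v|\le2^{-u-\kappa}.
\end{equation}
Suppose that it does. By Lemma~\ref{taylor}, for $k\in[n,2n)$ we can write
$$
\widehat T^k(x,\psi_{-s}y)=(T^kx,z_k),\qquad
\widehat T^k(x+v,\psi_{-s'}y)=(T^kx+v,\psi_{r_k}z_k),
$$
where $r_k=\Delta_k(x,v)+s-s'$. By the same lemma, $c/2\le|r_k|\le2$ for at least
$n/2$ values of $k$. Both points lie in $\mathcal C$ for more than $0.6n$ values
of $k$. This contradicts Lemma~\ref{ratner} and proves the claim.

For $u$ as above put $j=\lceil(u+\kappa)/B\rceil$, and call $j$ \emph{silent}
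for the point $((x,s),y)$. Consider any point with the same $y$, in the same
elements of $\eta$ and of $D_{jB}$. Its first coordinate is $x+v$ with
$|v|\le2^{-jB}\le2^{-u-\kappa}$. Since \eqref{annulus} is impossible,
$|v|<2^{-(j+1)B}$. So, at a point for which $j$ is silent, the conditional
distribution of $D_{(j+1)B}$ given $D_{jB}$, $\eta$ and $Y$ has at most three
atoms, and its entropy is at most $2$. At any point this entropy is at most $B$.
By the chain rule,
$$
H_\lambda(D_{NB}\mid Y)\le H_\lambda(\eta)+2N+
B\int\#\{j\in[0,N)\colon j\text{ is not silent}\}\,d\lambda .
$$

Each $j$ arises from at most $B$ values of $u$. Hence, for large $N$, on a set
of $\lambda$-measure at least $1-3\eps$ there are at least
$(\frac1{1+\gamma}-2\eps)N$ silent indices in $[0,N)$. As
$H_\lambda(D_U\mid Y)$ is monotone in $U$, we get
$$
\limsup_{U\to\infty}\frac{H_\lambda(D_U\mid Y)}U\le
\frac2B+1-(1-3\eps)\Big(\frac1{1+\gamma}-2\eps\Big).
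$$
Let $B\to\infty$ and $\eps\to0$.
\end{proof}

\begin{corollary}\label{two}
Let $Y_1$ and $Y_2$ be weakly mixing flows. In every ergodic joining of a saddle
flow $X$ with the direct product $Y_1\times Y_2$, the flow $X$ is independent of
$Y_1$ or of $Y_2$. In particular, a saddle flow cannot have two independent
nontrivial weakly mixing factors.
\end{corollary}

\begin{proof}
Since $Y_1$ and $Y_2$ are independent, the mutual informations satisfy
$$
I(D_U;Y_1)+I(D_U;Y_2)\le I(D_U;Y_1\times Y_2)\le H(D_U).
$$
In other words, $H(D_U)\le H(D_U\mid Y_1)+H(D_U\mid Y_2)$. If $X$ were
independent of neither flow, then \eqref{full} and Theorem~\ref{dimension} would
give $1\le2\gamma/(1+\gamma)$. This is false for $\gamma<1$.
\end{proof}

\subsection{Proof of the main theorem}

Let $Y$ be an ergodic infinitely divisible flow. Denote by $\mathcal V$ the space
of finite real linear combinations of the functions $V_j\circ\psi_t$. The
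functions $e^{iV}$, $V\in\mathcal V$, span a dense subspace of $L^2(\nu)$.

For every $N$, the $N$th convolution roots of the finite-dimensional
distributions of the process are consistent, stationary and stochastically
continuous. They define a flow $Y^{(N)}$. Adding $N$ independent copies of the
root process exhibits $Y$ as a factor of $Y_1\times\dots\times Y_N$, where each
$Y_j$ is a copy of $Y^{(N)}$.

\begin{lemma}\label{wm}
The flows $Y^{(N)}$, including $Y=Y^{(1)}$, are weakly mixing.
\end{lemma}

\begin{proof}
By a theorem of Rosi\'nski and \.Zak \cite{RZ}, a real stationary infinitely
divisible process is weakly mixing if it is ergodic. Apply this to
$(V\circ\psi_t)_t$, where $V\in\mathcal V$. As $t\to\infty$ along a set of
density one, the distribution of $(V,V\circ\psi_t)$ tends to the product of its
marginals. Weak convergence of infinitely divisible distributions implies
convergence of the continuous logarithms of their characteristic functions, and
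hence convergence of their $N$th roots. So, on $Y^{(N)}$, the autocorrelations
of each centered function $e^{iV}$ tend to zero along a set of density one.
These functions span a dense subspace of the functions with zero mean.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
1) Let $\lambda$ be a joining of a saddle flow $X$ with $Y$. It suffices to show
that $\int a\otimes F\,d\lambda=0$ whenever $|a|\le1$, $\int a\,d\mu=0$ and
$F=e^{iV}$ with $V\in\mathcal V$. An infinitely divisible characteristic
function has no zeros, so $|\int F\,d\nu|^2=e^{-t}$ for some $t\in[0,\infty)$.

Lift $\lambda$ to a joining of $X$ with $Y_1\times\dots\times Y_N$, relatively
independently over $Y$. By Lemma~\ref{wm} this product is ergodic. Hence almost
every ergodic component $\lambda'$ of the lift is again a joining of $X$ with
the product.

On the product we have $F=\prod_jF_j$, where $F_j$ depends only on $Y_j$, has
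modulus one, and has a mean $\zeta$ with $|\zeta|^{2N}=e^{-t}$. Put
$\pi=1-|\zeta|^2\le t/N$. Expanding the product gives an orthogonal
decomposition
$$
F=\sum_{Q\subset\{1,\dots,N\}}F_Q,\qquad
F_Q=\zeta^{N-|Q|}\prod_{j\in Q}(F_j-\zeta).
$$
The number $\|F_Q\|_2^2=\pi^{|Q|}(1-\pi)^{N-|Q|}$ is the probability $P(Q)$ of
obtaining $Q$ when every index is included independently with probability $\pi$.

Let $\mathcal Q$ be the family of the sets $Q$ such that, under $\lambda'$, the
flow $X$ is not independent of $\prod_{j\in Q}Y_j$. By Corollary~\ref{two} and
Lemma~\ref{wm}, any two members of $\mathcal Q$ intersect. Two independent
random sets with law $P$ intersect with probability at most $N\pi^2\le t^2/N$.
Therefore $P(\mathcal Q)^2\le t^2/N$. For $Q\notin\mathcal Q$ we have
$\int a\otimes F_Q\,d\lambda'=0$. Thus
$$
\Big|\int a\otimes F\,d\lambda'\Big|\le
\Big\|\sum_{Q\in\mathcal Q}F_Q\Big\|_2=P(\mathcal Q)^{1/2}\le(t^2/N)^{1/4}.
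$$
Integrating over the components and letting $N\to\infty$, we obtain
$\int a\otimes F\,d\lambda=0$.

2) Consider a joining of a flow of type $p$ with $Y$. Almost every one of its
ergodic components joins $Y$ with an ergodic component of the area. By
Proposition~\ref{repr}, the latter is a periodic flow or a saddle flow. A
periodic flow is disjoint from $Y$ because $Y$ is weakly mixing, and a saddle
flow is disjoint from $Y$ by 1). So almost every component is a product measure
with second factor $\nu$, and the same is true of the joining.
\end{proof}

\subsection{Further remarks}

\subsubsection{Relation to Ratner's property}

Where a version of Ratner's property is known \cite{FK,KK,KKU}, it gives more
than Theorem~\ref{dimension}: the conditional measures of a nonproduct ergodic
joining have finite support. For $\gamma=0$ we only obtain that their
projections to the transversal have entropy dimension zero. Our argument allows
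a fiber to branch at a sparse set of scales, depending on the point, and for
this reason it needs no arithmetic hypothesis.

For $\gamma>0$, the loss in Theorem~\ref{scales} comes from the moments at which
$\ell_n(x)$ drops abruptly, as it does over a Liouville rotation. At such a
moment the rate $n\ell_{2n}^{-\gamma}$ skips many scales. The inequality
$\gamma<1$, which expresses the finiteness of the area, is exactly what keeps
the proportion of the skipped scales below one half.

\subsubsection{Conjectures}

Theorem~\ref{main} does not cover flows on the torus without fixed points. They
have no singular shear, and they belong to the setting of \cite{FL1}. Nor does
it cover degenerate fixed points of other shapes, or a minimal region with
saddles of different multiplicities. In the last case an orbit may keep away
from the strongest saddle for a long time, and our upper and lower bounds for
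the shear no longer match. We expect that this is only a defect of the method.

\begin{conjecture}
Every real-analytic area-preserving flow on a closed surface is disjoint from
every ergodic infinitely divisible flow.
\end{conjecture}

We also do not know whether, in Theorem~\ref{dimension}, the conditional
measures can actually be nonatomic.

\begin{thebibliography}{99}

\bibitem{Bi} E.~Bishop, A constructive ergodic theorem,
\emph{J. Math. Mech.} 17 (1968), 631--639.

\bibitem{Bo} M.~Boshernitzan, A condition for minimal interval exchange maps to
be uniquely ergodic, \emph{Duke Math. J.} 52 (1985), 723--752.

\bibitem{CW} J.~Chaika, A.~Wright, A smooth mixing flow on a surface with
nondegenerate fixed points, \emph{J. Amer. Math. Soc.} 32 (2019), 81--117.

\bibitem{DFLP} Y.~Derriennic, K.~Fr\k{a}czek, M.~Lema\'nczyk, F.~Parreau,
Ergodic automorphisms whose weak closure of off-diagonal measures consists of
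ergodic self-joinings, \emph{Colloq. Math.} 110 (2008), 81--115.

\bibitem{FK} B.~Fayad, A.~Kanigowski, Multiple mixing for a class of
conservative surface flows, \emph{Invent. Math.} 203 (2016), 555--614.

\bibitem{FL1} K.~Fr\k{a}czek, M.~Lema\'nczyk, A class of special flows over
irrational rotations which is disjoint from mixing flows,
\emph{Ergodic Theory Dynam. Systems} 24 (2004), 1083--1095.

\bibitem{FL2} K.~Fr\k{a}czek, M.~Lema\'nczyk, On disjointness properties of some
smooth flows, \emph{Fund. Math.} 185 (2005), 117--142.

\bibitem{HS} M.~Hochman, P.~Shmerkin, Local entropy averages and projections of
fractal measures, \emph{Ann. of Math.} 175 (2012), 1001--1059.

\bibitem{KK} A.~Kanigowski, J.~Ku{\l}aga-Przymus, Ratner's property and mild
mixing for smooth flows on surfaces, \emph{Ergodic Theory Dynam. Systems} 36
(2016), 2512--2537.

\bibitem{KKU} A.~Kanigowski, J.~Ku{\l}aga-Przymus, C.~Ulcigrai, Multiple mixing
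and parabolic divergence in smooth area-preserving flows on higher genus
surfaces, \emph{J. Eur. Math. Soc.} 21 (2019), 3797--3855.

\bibitem{KH} A.~Katok, B.~Hasselblatt, \emph{Introduction to the Modern Theory
of Dynamical Systems}, Cambridge University Press, 1995.

\bibitem{Ko} A.~V.~Kochergin, On mixing in special flows over a shifting of
segments and in smooth flows on surfaces, \emph{Mat. Sb.} 96 (1975), 471--502.

\bibitem{LPR} M.~Lema\'nczyk, F.~Parreau, E.~Roy, Joining primeness and
disjointness from infinitely divisible systems, \emph{Proc. Amer. Math. Soc.}
139 (2011), 185--199.

\bibitem{Ra} M.~Ratner, Horocycle flows, joinings and rigidity of products,
\emph{Ann. of Math.} 118 (1983), 277--313.

\bibitem{RZ} J.~Rosi\'nski, T.~\.Zak, The equivalence of ergodicity and weak
mixing for infinitely divisible processes, \emph{J. Theoret. Probab.} 10 (1997),
73--86.

\bibitem{RT} V.~V.~Ryzhikov, J.-P.~Thouvenot, Disjointness, divisibility, and
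quasi-simplicity of measure-preserving actions, \emph{Funct. Anal. Appl.} 40
(2006), 237--240.

\bibitem{SK} Ya.~G.~Sinai, K.~M.~Khanin, Mixing for some classes of special
flows over rotations of the circle, \emph{Funct. Anal. Appl.} 26 (1992),
155--169.

\end{thebibliography}

\end{document}
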